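\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\rv}{{\bf r}}
\newcommand{\kv}{{\bf k}}
\newcommand{\tv}{{\bm\theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\title{Preparation of arbitrary skyrmion-vortex configurations\\ in a pair of atomic Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the four running waves that form two orthogonal standing waves, pulsed on a one-photon transition, can prepare skyrmion vortices with freely chosen positions and charges in a two-component condensate, on any scale below the wavelength. For $N$ vortices of bounded charge, separated by a fixed fraction of their mean spacing, $O(N\log^6N)$ pulses suffice, and the positions and charges are exact in the coupled Gross-Pitaevskii equations. In the short-pulse limit at least $N$ pulses are needed generically, and no shaping of the beams can lower the worst-case pulse area by more than logarithmic factors. We obtain similar nearly optimal bounds for general coupling profiles in two and three dimensions.
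\end{abstract}
\maketitle

Studies of vortex collisions, ordering, and turbulence in atomic Bose-Einstein condensates (BECs) call for initial states in which the position and charge of every vortex are under control. In a BEC with two internal levels, vortices can be written by the electromagnetic (em) fields that couple the levels \cite{WIL99}. Ruostekoski \cite{RUO00} showed numerically that two orthogonal standing waves turn each field node into a skyrmion vortex, that is, a vortex in one component with its core filled by the other. The array is tied to the wavelength $\lambda$, and each additional freely placed vortex or unit of charge requires a transition of higher multiphoton order. In this paper we remove both restrictions without adding any beams.

Structured fields have since been proposed for vortex rings, knots, and three-dimensional skyrmions \cite{RUO01,MAU16,PAR22}. Vortex states have been sculpted with several Raman pulses \cite{WRI09} and with holograms \cite{BRA11}. Each pulse in these schemes copies a pattern already present in the field, so that dense patterns of full contrast are limited by diffraction. Vortices can also be placed by slowly moving focused beams \cite{SAM16}. Adiabatic passage gives subwavelength features at the nodes of a field \cite{HAM21}, and wave-front engineering gains resolution with increasing interaction time \cite{OLS00}.

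Pulse sequences have been studied more generally as ensemble control \cite{LI06}. Designs in one variable are well understood in magnetic resonance \cite{PAU91} and in quantum signal processing \cite{LOW17,HAA19}. In several variables there are numerical design methods \cite{MA15}, rules for composing sequences \cite{ROS23}, and a universality theorem for one qubit \cite{PER24}. Liu and Pira \cite{LIU26} obtained a cost polylogarithmic in the error, with an overhead that depends on the target. Optimal query counts for multivariate polynomials were recently reached with an auxiliary register \cite{JIN26}, which a two-level atom does not possess.

Here we determine, up to logarithmic factors, the cost of writing a pattern into two-level atoms in two or three dimensions. We first synthesize an arbitrary coupling profile with about one pulse per Fourier coefficient, apart from those factors. We then prepare $N$ vortices, together with their flow field, with about one pulse per vortex in the same sense, even if all of them circulate in the same direction. Finally we derive the matching lower bounds. To our knowledge these three results are new. The one-variable factorization on which they are built is taken from Ref.~\cite{HAA19}.

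The spinor $\Psi=(\psi_1,\psi_2)$ of levels $|1\rangle$ and $|2\rangle$ obeys the coupled Gross-Pitaevskii equations (GPE)
\begin{align}
i\hbar\dot\psi_1&=(H_1+\kappa_{11}|\psi_1|^2+\kappa_{12}|\psi_2|^2)\psi_1+\hbar\Omega^*\psi_2,\nonumber\\
i\hbar\dot\psi_2&=(H_2+\kappa_{22}|\psi_2|^2+\kappa_{12}|\psi_1|^2)\psi_2+\hbar\Omega\psi_1,
\label{gpe}
\end{align}
in dimension $d=2$ or $3$. The operators $H_1$ and $H_2$ contain the kinetic energy, the harmonic traps, and the detuning. Initially $\Psi=\psi_0|1\rangle$. We assume that $\psi_0$, like the ground state, is smooth, has no zeros, and decays rapidly with all its derivatives.

The standing waves of Ref.~\cite{RUO00} consist of the running waves $\kv_0=-\kv_4=k\hat{\bf x}$ and $\kv_1=-\kv_2=k\hat{\bf y}$, where $k=2\pi/\lambda$. For $d=3$ we add $\kv_3=k\hat{\bf z}$. We switch on one wave at a time. A \emph{pulse} has duration $\tau$ and Rabi frequency $\Omega=(\alpha/\tau)e^{i\kv_a\cdot\rv}$, with a complex amplitude $|\alpha|\le\pi$. We set
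\beq
\theta_a=(\kv_a-\kv_0)\cdot\rv
\eeq
and use $\tv=(\theta_1,\dots,\theta_d)$ as coordinates. Then $\theta_0=0$ and $\theta_4=\theta_1+\theta_2$. In the plane $\theta_1+i\theta_2=-k(1+i)(x+iy)$, so angles and orientation are preserved. The pattern is written in a fixed region $B=\{|\theta_a|\le\theta_*,\ a=1,\dots,d\}$ with $\theta_*<\pi$. For the wavelength that gives a single vortex in Ref.~\cite{RUO00}, $B$ can contain the whole Thomas-Fermi disk.

If only the Rabi term is kept, a pulse acts as $GR(\alpha e^{i\theta_a})G^{-1}$. Here $G={\rm diag}(1,e^{ikx})$ and
\beq
R(F)=\exp[-i(\sigma_x\,{\rm Re}F+\sigma_y\,{\rm Im}F)].
\eeq
A sequence of $n$ pulses acts as $GUG^{-1}$, where $U(\tv)$ is the product of the matrices $R$. We say that a periodic matrix function \emph{costs} $n$ pulses at accuracy $\eps$ if it is uniformly within $\eps$ of such a $U$ in operator norm. All factors are unitary, so the errors in a product add. The inverse of a sequence is obtained by reversing its order and the signs of the amplitudes.

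Throughout, $0<\eps<1/2$, and $M\ge2$ is an integer that measures the resolution. We write $C$ and $c_0$ for positive constants, and $\tau_0$ for a constant time. They may depend on $B$, $\psi_0$, the coefficients in Eq.~(\ref{gpe}), the order of differentiation, and the largest vortex charge, but not on $M$, $\eps$, or the pattern.

The terms omitted from $U$ are controlled as follows. For each $l\ge0$ and $\tau\le\tau_0n^{-4l-9}$, the solution of the GPE depends continuously on the amplitudes and satisfies
\beq
\big\|\Psi(n\tau)-\psi_0GU|1\rangle\big\|_{C^l(B)}\le C(\tau/\tau_0)\,n^{4l+9}.
\label{short}
\eeq
To see this, put $s=l+2$ and let $\|\Psi\|_s$ be the sum of the $L^2$ norms of $\rv^\mu\partial^{\mu'}\Psi$ over $|\mu|+|\mu'|\le s$. This norm controls $C^l(B)$ and is submultiplicative up to a constant. The linear part of Eq.~(\ref{gpe}) is Hermitian and changes the norm only through its commutators with $\rv^\mu\partial^{\mu'}$. Hence, for the linear evolution,
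\[
\frac{d}{dt}\|\Psi\|_s\le C\|\Psi\|_s+C\frac{|\alpha|}{\tau}\|\Psi\|_{s-1},
\]
and $\|\Psi\|_0$ is conserved. By induction the linear propagator has norm at most $Cn^s$, with or without $H_1$ and $H_2$. Duhamel's formula is then a contraction on a ball of radius $Cn^s$, which gives existence and continuity. In that formula the nonlinearity contributes at most $C(n\tau/\tau_0)n^{4s}$. The operators $H_1$ and $H_2$, acting on the pure Rabi solution, contribute at most $C(n\tau/\tau_0)n^{2s+2}$. This proves Eq.~(\ref{short}).

We shall also need derivatives of $U$. It is a trigonometric polynomial of degree at most $n$ in each variable, so Bernstein's inequality gives $\|U\|_{C^{2l}}\le Cn^{2l}$. For a smooth periodic $V$, interpolation between $C^0$ and $C^{2l}$ then yields
\beq
\|U-V\|_{C^l}^2\le C\|U-V\|_{C^0}\big(n^{2l}+\|V\|_{C^{2l}}\big).
\label{interp}
\eeq

As the simplest case we consider patterns that depend on one coordinate. Let $D(\theta)=e^{-i\theta\sigma_z/2}$, so that
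\beq
R(\alpha e^{i\theta})=D(\theta)R(\alpha)D(\theta)^{-1}.
\label{shift}
\eeq
By the Euler decomposition, any constant $K\in SU(2)$ is a product of three matrices $R(\alpha)$. Thus $K$ and $D(\theta_a)KD(\theta_a)^{-1}$ each cost three pulses.

Haah's theorem (Theorem 2 of Ref.~\cite{HAA19}) states that an $SU(2)$-valued trigonometric polynomial of degree $m$ is a constant times $2m$ factors $e^{i\theta/2}\Pi+e^{-i\theta/2}(1-\Pi)$, where each $\Pi$ is a projector of rank one. Such a factor is conjugate, by constant matrices, both to $D$ and to $D^{-1}$. The polynomial therefore equals
\beq
K_0\prod_{\nu=1}^{m}D(\theta)K_{2\nu-1}D(\theta)^{-1}K_{2\nu},
\label{haah}
\eeq
and for $\theta=\theta_a$ it is realized exactly by $6m+3$ pulses.

Let $v(\theta)$ be a real trigonometric polynomial of degree $M$ with $|v|\le1/2$. Let $u(v)$ be real for real $v$, with $e^{iu}$ analytic and bounded by $e^2$ in the unit disk. We truncate the Taylor series of $e^{iu}$ at order $L$ and divide by $1+e^22^{-L}$. The result is a trigonometric polynomial $P$ of degree at most $ML$ with $|P|\le1$ and $|P-e^{iu}|\le C2^{-L}$. The Fej\'er-Riesz theorem provides $Q$, also of degree at most $ML$, with $|P|^2+|Q|^2=1$. Then
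\beq
\left\|\begin{pmatrix}P&-Q^*\\Q&P^*\end{pmatrix}-e^{iu\sigma_z}\right\|^2=2-2\,{\rm Re}(Pe^{-iu})\le C2^{-L}.
\label{oned}
\eeq
Hence $e^{iu\sigma_z}$ is within $C2^{-L/2}$ of a product (\ref{haah}) with $m\le ML$.

Next we multiply functions of different coordinates by inserting one sequence into another, in the spirit of Ref.~\cite{ROS23}. Let $v_a(\theta_a)$, $a=1,\dots,d$, be real trigonometric polynomials of degrees at most $M_a\ge1$, with $|v_a|\le1/2$. Put $u_a=\frac12\arcsin v_a$. Then
\beq
\prod_av_a=2^{-d}\sum_{\eta_a=\pm1}\Big(\prod_a\eta_a\Big)\cos\Big(\vartheta_\eta-\frac{d\pi}{2}\Big),
\label{trig}
\eeq
where $\vartheta_\eta=2\sum_a\eta_au_a$. The matrix $D(\vartheta_\eta)$ is a product of the matrices $e^{\pm iu_a\sigma_z}$. By Eq.~(\ref{oned}) it costs $CL\sum_aM_a$ pulses at accuracy $C2^{-L/2}$.

We now use Eq.~(\ref{oned}) a second time, with $\vartheta_\eta$ as the variable, $v=\frac12\cos(\vartheta_\eta-d\pi/2)$, and $u=2Av$, where $|A|\le1$. It expresses $\exp[iA\cos(\vartheta_\eta-d\pi/2)\sigma_z]$ by constants and at most $2L$ factors $D(\vartheta_\eta)^{\pm1}$. Replacing these factors by their pulse sequences gives a total error $CL2^{-L/2}$. The $2^d$ exponentials that correspond to Eq.~(\ref{trig}) commute, and we apply them in succession. Larger amplitudes are reached by repetition, and other axes by a constant rotation. It follows that, for $|v_a|\le1$, real $A$, and any Pauli matrix $\sigma$, the matrix $\exp(iA\sigma\prod_av_a)$ costs at most
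\beq
C(1+|A|)\Big(\sum_aM_a\Big)\log^2\frac{2+|A|}{\eps}
\label{prod}
\eeq
pulses at accuracy $\eps$.

Let now $f(\tv)$ be any real trigonometric polynomial of degrees $M_a$, with $|f|\le A$. Expand $f$ in sines and cosines of every variable except the one of highest degree. With $J=\prod_aM_a$, this gives at most $CJ/\max_aM_a$ product terms, each bounded by $CA$. Their exponentials commute. By Eq.~(\ref{prod}), $e^{if\sigma}$ costs at most
\beq
C(1+A)\,J\log^2\frac{(2+A)J}{\eps}
\label{real}
\eeq
pulses. Treating the Fourier components one by one would spend of order $\max_aM_a$ pulses on each. Here a whole line of components shares that expense.

Our first result follows. \emph{For every complex trigonometric polynomial $F(\tv)$ of degree at most $M$ in each variable, with $|F|\le\pi$, the matrix $R(F)$ costs}
\beq
n\le CM^d\log^{d+2}(M/\eps)
\label{res1}
\eeq
\emph{pulses at accuracy $\eps$.} The sequence acts like a single pulse of profile $Fe^{ikx}$, with structure about $M$ times finer than the wavelength.

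For the proof, note that $(f_1,f_2,f_3)\mapsto e^{if_1\sigma_x}e^{if_2\sigma_y}e^{if_3\sigma_z}$ has an analytic inverse near the identity. For a sufficiently large fixed integer $J_0$ we therefore have
\beq
R(F)=R(F/J_0)^{J_0}=\big(e^{if_1\sigma_x}e^{if_2\sigma_y}e^{if_3\sigma_z}\big)^{J_0},
\label{euler}
\eeq
where the $f_\nu$ are analytic functions of $({\rm Re}F,{\rm Im}F)$, bounded by one on the complex polydisk of radius $2\pi$. Their Taylor polynomials of order $L=O(\log(1/\eps))$ are sufficiently accurate and have degree at most $ML$ in $\tv$. Equation~(\ref{real}) then gives Eq.~(\ref{res1}).

The same steps reach every smooth unit spinor $\zeta$ on $B$. Let $V\in SU(2)$ have first column $G^{-1}\zeta$, and write
\[
V(\tv)=V(0)\prod_{\nu=1}^{J}V\big((\nu-1)\tv/J\big)^{-1}V(\nu\tv/J).
\]
For large $J$ each factor is close to the identity and has three smooth Euler angles. We extend these periodically and approximate them by trigonometric polynomials. Equations~(\ref{real}), (\ref{interp}), and (\ref{short}) then give $\Psi/\psi_0\to\zeta$ in any $C^l(B)$. This covers three-dimensional skyrmions of any charge. It also covers every knot or link inside $B$, because a link is the transversal zero set of a smooth complex function, and such zero sets persist under $C^1$ perturbations. The link is obtained with arbitrarily nearly its prescribed shape, and with no other vortex lines of $\psi_2$ in $B$.

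We now turn to the main problem, a set of $N$ vortices in the plane. Choose any points $\tv^{(j)}$ in $B$, at least $10/M$ from each other and $1/M$ from the boundary, and any nonzero integers $p_j$ with $|p_j|\le p$. The number $N$ can be as large as $c_0M^2$. Around vortex $j$ we use the coordinates $(X_1,X_2)=M(\tv-\tv^{(j)})$. The radius is $\rho_j$, and the angle $\phi_j\in(-\pi,\pi]$ is measured counterclockwise from the negative $X_2$ axis.

Fix a nonincreasing function $h(t)$ that equals $1$ for $t\le1$ and $0$ for $t\ge2$, and that satisfies the Gevrey bounds $|h^{(\nu)}|\le C^{\nu+1}(\nu!)^2$. With the core profiles
\[
\beta_j=h(2\rho_j)\rho_j^{|p_j|}+\frac\pi2\,[1-h(2\rho_j)],
\]
the target is the unit spinor
\beq
\zeta_1=\sum_j\cos\beta_j\prod_{j'\ne j}e^{ip_{j'}\phi_{j'}},\quad
\zeta_2=-i\prod_j\sin\beta_j\,e^{ip_j\phi_j}.
\label{target}
\eeq
Outside the cores $\rho_j<1$, all atoms are in level $|2\rangle$ and carry the ideal flow of $N$ point vortices. Each core is filled by atoms in level $|1\rangle$ that move with the flow of the other vortices.

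Our second result is the following. \emph{There is a sequence of}
\beq
n\le CM^2\log^6(M/\eps)
\label{res2}
\eeq
\emph{pulses such that, for every $\tau\le\tau_0(\eps/M)^C$ and suitable amplitudes, the solution of the GPE satisfies $|\Psi(n\tau)/\psi_0-\zeta|\le\eps$ on $B$. Moreover, the zeros of $\psi_2$ in $B$ are exactly the points $\tv^{(j)}$, with phase windings $2\pi p_j$.} If the separations are at least a fixed fraction of the mean spacing, we may take $M=O(\sqrt N)$. At fixed accuracy this gives $n=O(N\log^6N)$.

Equation~(\ref{res1}) does not suffice for this. Vortices of equal sign produce phase gradients of order $N$, so $\zeta$ has of order $N^2$ Fourier components. We instead confine the winding of each vortex to a thin string, create the vortices one row at a time, and supply the remaining phase separately.

Let $\Phi_\infty=\pi\,{\rm sgn}(X_1)h(4|X_1|)$ for $X_2>0$, and $\Phi_\infty=0$ for $X_2\le0$. Define
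\beq
S_j=[1-h(\rho_j)](\phi_j-\Phi_\infty),\qquad\Phi_j=\phi_j-S_j.
\eeq
The jumps of $\phi_j$ and $\Phi_\infty$ on the positive $X_2$ axis cancel. The jump of $\Phi_\infty$ at $X_2=0$ lies inside the core, where the prefactor vanishes. Thus $S_j$ is smooth, single valued, and zero in the core. The function $e^{i\Phi_j}$ equals $1$ for $|X_1|\ge2$ and for $X_2\le-2$, and it is independent of $X_2$ for $X_2\ge2$. With $F_j=\beta_je^{ip_j\Phi_j}$, the smooth matrix
\beq
T_j=i\sigma_xR(F_j)=\begin{pmatrix}e^{ip_j\Phi_j}\sin\beta_j&i\cos\beta_j\\ i\cos\beta_j&e^{-ip_j\Phi_j}\sin\beta_j\end{pmatrix}
\eeq
is diagonal outside the core. It is the identity outside the string $|X_1|<2$, $X_2>-2$.

We assign vortex $j$ to row $m=\lfloor M\theta_2^{(j)}\rfloor$. There are $O(M)$ rows, and the strings within one row are disjoint. The product of the $T_j$ in row $m$ is therefore
\beq
V_m=i\sigma_xR\Big(\frac\pi2+\sum_{j\in{\rm row}\,m}\big[F_j-\frac\pi2\big]\Big).
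\label{row}
\eeq
With $\chi=\sum_jp_jS_j$, and with the lowest row acting first, set
\beq
V=e^{ikx\sigma_z/2}(-i\sigma_x)\Big(\prod_mV_m\Big)e^{i(\chi-kx/2)\sigma_z}.
\label{total}
\eeq
We claim that $GV|1\rangle=\zeta$. The two factors containing $kx$ cancel the action of $G$. Outside the cores every $T_j$ is diagonal, and the phases add up to $\chi+\sum_jp_j\Phi_j=\sum_jp_j\phi_j$, as required. If the string of $j'$ meets the core of $j$, the separation condition puts $j'$ at least $9/M$ below $j$, and hence in an earlier row. In that core the state is thus $\prod_{j'\ne j}e^{ip_{j'}\phi_{j'}}|1\rangle$ just before $T_j$ acts, and no later $T_{j'}$ changes it. This gives Eq.~(\ref{target}).

We now count the pulses in Eq.~(\ref{total}). Put $\delta=(\eps/M)^q$, where the large constant $q$ is fixed below, and $\Lambda=\log(1/\delta)$. We shall realize $V$ at accuracy $\delta^4$. First we decompose each $V_m$ by Eq.~(\ref{euler}). We then multiply all the nonconstant exponents by $\gamma(\theta_1)\gamma(\theta_2)$, where the Gevrey cutoff $\gamma$ equals $1$ on $[-\theta_*,\theta_*]$ and vanishes near $\pm\pi$. This makes $V$ periodic and leaves it unchanged on $B$. The strings now end outside $B$.

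Every exponent $f$ obeys $|\partial^\mu f|\le CM^2(CM)^{|\mu|}(\mu!)^2$. Its Fourier coefficients at wave number ${\bf m}$ are therefore at most $CM^2\exp(-c_0\sqrt{|{\bf m}|/M})$. Truncation at degree $CM\Lambda^2$ leaves an error smaller than any prescribed power of $\delta$. Gevrey cutoffs were used for a similar purpose in Ref.~\cite{LIU26}.

Consider an Euler angle $f$ of row $m$, before the cutoff, as a function of $\theta_1$ and $Y=M\theta_2-m$. It is constant for $Y\le-2$ and depends only on $\theta_1$ for $Y\ge3$. Hence
\[
f={\rm const}+f_+(\theta_1)[1-h(Y)]+f_0(\theta_1,Y),
\]
with $f_0$ supported in $-2\le Y\le3$. We expand $f_0$ in a Fourier series on $|Y|\le2\pi$ and multiply the series by $h(|Y|/3)$. By the Gevrey bounds, $O(\Lambda^2)$ terms suffice. After the cutoff, each term is a product of two bounded functions of one variable. Both can be truncated at degree $CM\Lambda^2$, since the harmonics in $Y$ only shift the spectrum by $O(M\Lambda^2)$. By Eq.~(\ref{prod}), a term costs $CM\Lambda^4$ pulses. A row then costs $CM\Lambda^6$, and all the rows together cost $CM^2\Lambda^6$.

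The phase $\chi$ can be as large as $M^2$, but its mixed derivative is hardly larger. In the coordinates $X$ we have
\begin{gather*}
|S_j|\le2\pi,\qquad|\partial_1\partial_2S_j|\le C(1+\rho_j)^{-2},\\
|\partial_1S_j|+|\partial_2S_j|\le C(1+\rho_j)^{-1}+C\,{\bf 1}_{|X_1|\le1/2}.
\end{gather*}
At most $CM$ strings pass through any point, and at most $C(1+\rho)^2$ vortices have $\rho_j\le\rho$. Summing over $j$ and returning to the coordinates $\tv$, we find that both diagonal exponents $f$ in Eq.~(\ref{total}), with the cutoff included, satisfy
\beq
|f|+|\partial_1f|+|\partial_2f|+|\partial_1\partial_2f|\le CM^2\log M.
\label{mixed}
\eeq

Let $P_\nu$ be the de la Vall\'ee Poussin mean that reproduces polynomials of degree $2^\nu$ in one variable. Put $\Delta_0=P_0$ and $\Delta_\nu=P_\nu-P_{\nu-1}$. The function $\Delta_\nu g$ has degree below $2^{\nu+1}$. In the maximum norm $\|\Delta_0g\|\le C\|g\|$, and Jackson's inequality gives $\|\Delta_\nu g\|\le C2^{-\nu}\|g'\|$ for $\nu\ge1$ \cite{DEV93}. We apply $\Delta_\nu$ to $f$ in $\theta_1$ and $\Delta_{\nu'}$ in $\theta_2$. By Eq.~(\ref{mixed}), the resulting piece is bounded by $C2^{-\nu-\nu'}M^2\log M$. By Eq.~(\ref{real}), its exponential costs
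\[
C\big(2^{\nu+\nu'}+M^2\log M\big)\Lambda^2
\]
pulses. Only $2^\nu,2^{\nu'}\le CM\Lambda^2$ are needed, and the sum over these pieces is again at most $CM^2\Lambda^6$.

It remains to make the zeros exact. This matters especially for $|p_j|>1$, since an arbitrarily small error generally splits such a vortex. We write $O_*(t)$ for a quantity bounded by $t$ times a fixed power of $M\Lambda$. The norm $\|V\|_{C^{2p}}$ is $O_*(1)$, so by Eq.~(\ref{interp}) the sequence constructed so far is within $O_*(\delta^2)$ of $V$ in $C^p$.

We introduce complex parameters $c=(c_{j\mu})$ with $|c_{j\mu}|\le\delta$, one for each vortex and each multi-index $|\mu|<|p_j|$. Let $E=\sum_{\bf m}E_{\bf m}e^{i{\bf m}\cdot\tv}$ be the Fourier truncation, at degree $CM\Lambda^2$, of
\[
\sum_{j,\mu}c_{j\mu}\,h(2\rho_j)\,X^\mu/\mu!\,,
\]
where $X$ is centered on vortex $j$. Then $E$ is linear in $c$, and $\partial_X^\mu E(\tv^{(j)})=c_{j\mu}+O_*(\delta^2)$. We append the correction
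\beq
W_c=\prod_{\bf m}R(E_{\bf m}e^{i{\bf m}\cdot\tv}).
\label{corr}
\eeq

This product is realized exactly by a raster scan, as in the small-angle pulses of Ref.~\cite{PAU89}. Write ${\bf m}=2{\bf m}'+{\bf e}$ with ${\bf e}\in\{0,1\}^2$. The four phases ${\bf e}\cdot\tv$ are those of our four waves. By Eq.~(\ref{shift}), each factor in Eq.~(\ref{corr}) is thus one pulse conjugated by $D(2{\bf m}'\cdot\tv)$. Furthermore,
\beq
D(2\theta_a)=R(\tfrac\pi2e^{i\theta_a})R(-\tfrac\pi2).
\label{kick}
\eeq
If ${\bf m}'$ runs through the grid in unit steps, consecutive conjugations cancel except for one such pair of pulses. Hence $W_c$ takes $O(M^2\Lambda^4)$ pulses, in a fixed order and with amplitudes continuous in $c$. Expanding the product and using Bernstein's inequality, we obtain in $C^p$
\[
W_c=1-i(\sigma_x\,{\rm Re}E+\sigma_y\,{\rm Im}E)+O_*(\delta^2).
\]

Now take $\tau$ so small that the right side of Eq.~(\ref{short}), with $l=p$, is at most $\delta^2$. On the disks $\rho_j\le1/2$ we compare $z=e^{-ikx}\psi_2/\psi_1$, computed from the full GPE, with its target value
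\[
z_0=-ie^{-ikx}e^{ip_j\phi_j}\tan\beta_j.
\]
The estimates above give, in $C^p$,
\beq
z=z_0-iE+iE^*z_0^2+O_*(\delta^2).
\label{ratio}
\eeq
All derivatives of $z_0$ and $E^*z_0^2$ of order below $|p_j|$ vanish at $\tv^{(j)}$. The numbers $y_{j\mu}(c)=\partial_X^\mu z(\tv^{(j)})$ are therefore continuous in $c$ and equal $-ic_{j\mu}+O_*(\delta^2)$. For large $q$ the remainder is less than $\delta$. The map $c\mapsto c-iy(c)$ then takes the polydisk $|c_{j\mu}|\le\delta$ into itself. By Brouwer's theorem it has a fixed point, at which $y(c)=0$.

For this $c$, Eq.~(\ref{ratio}) and Taylor's theorem give $|z-z_0|\le O_*(\delta)\rho_j^{|p_j|}$ on the disk $\rho_j\le1/2$, whereas $|z_0|\ge\rho_j^{|p_j|}$. For large $q$, the only zero of $\psi_2$ in the disk is thus its center, with the winding $2\pi p_j$ of $z_0$. Outside the disks $|\zeta_2|\ge\sin2^{-p}$, while $|\Psi/\psi_0-\zeta|=O_*(\delta)$ on all of $B$. We fix $q$ so large that this error is also smaller than both $\eps$ and $\sin2^{-p}$. There are then no further zeros. Since $\Lambda=q\log(M/\eps)$, the second result is proved.

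Finally we show that these costs are optimal up to logarithmic factors. Both of the following arguments refer to the short-pulse limit, in which the atoms do not move during the preparation.

\emph{With $n<N$ pulses, the $N$-tuples of points in the plane that can be isolated zeros of $\psi_2$ form a set of measure zero.} Indeed, for a fixed order of the waves each pulse is specified by a point $(\cos|\alpha|,e^{i\arg\alpha}\sin|\alpha|)$ on a two-dimensional sphere. The element $U_{21}$ is a polynomial in these parameters and in $\cos\theta_a$ and $\sin\theta_a$. The pairs consisting of pulse parameters and $N$ isolated zeros of $U_{21}$ form a semialgebraic set. It has finitely many elements for each choice of the parameters, so its dimension is at most $2n$. Its projection onto the $2N$ positions has dimension at most $2n<2N$ \cite{BCR98}, and there are only finitely many orders of the waves.

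The second bound is not restricted to plane waves or to exact positions. Let $\hbar{\cal H}(\rv,t)$ be any bounded Hermitian $2\times2$ coupling whose spatial spectrum lies in $|{\bf q}|\le2k$. This includes holograms, Raman couplings, and light shifts formed from waves of wavelength $\lambda$. Define the pulse area as ${\cal A}=\int\sup_{\rv}\|{\cal H}\|\,dt$. For our sequences ${\cal A}\le\pi n$. \emph{To prepare all the states $R(F)|1\rangle$ of Eq.~(\ref{res1}), or for $d=2$ all the states (\ref{target}), even at accuracy $1/4$ on $B$, one needs}
\beq
{\cal A}\ge c_0M^d/\log^{d+1}M
\label{res3}
\eeq
\emph{for large $M$.}

The proof counts distinguishable states, following Kolmogorov and Tikhomirov \cite{KOL59}. Divide the drive into $J=2+\lceil{\cal A}\rceil$ intervals of area at most one. A bounded band-limited function is entire, and
\[
\|{\cal H}(\rv+i\rv',t)\|\le e^{2k|\rv'|}\sup_{\rv}\|{\cal H}(\rv,t)\|.
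\]
The propagator of each interval is therefore analytic, and bounded by a constant, on a complex polydisk of twice the radius needed to contain $B$. It is determined on $B$ to accuracy $1/(8J)$ by $O(\log^dJ)$ Taylor coefficients, each given to $O(\log J)$ bits. The errors of the unitary propagators add. Consequently the reachable spinors fall into at most $\exp(CJ\log^{d+1}J)$ classes of diameter at most $1/4$.

On the other hand, each family of targets contains $2^{c_0M^d}$ members at mutual distance at least one. For Eq.~(\ref{target}), take $N\ge c_0M^2$ sites on a grid of spacing $12/M$, and put each vortex either on its site or $2/M$ away from it. Then $|\zeta_2|$ is $0$ or $1$ at each site, as we choose. For Eq.~(\ref{res1}), let $F$ be $\pi/2$ times the sum of the kernels
\[
\prod_a\left[\frac{\sin[M(\theta_a-\bar\theta_a)/2]}{M\sin[(\theta_a-\bar\theta_a)/2]}\right]^2
\]
over any subset of the nodes $\bar\tv\in(2\pi/M)\mathbb Z^d$ in $B$. Over a full period these kernels sum to one, and each vanishes at all the other nodes. Thus $0\le F\le\pi/2$, and the population of level $|2\rangle$ at each node is again $0$ or $1$, as we choose. A class cannot come within $1/4$ of two such targets. Hence $CJ\log^{d+1}J\ge c_0M^d$, which gives Eq.~(\ref{res3}).

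We have shown that four plane waves of one wavelength can place skyrmion vortices of prescribed charges at prescribed points, at a cost that is linear in their number apart from logarithms. Within this class of fast methods, more elaborate optics can improve the worst-case pulse area only by logarithmic factors. Periodic arrays are cheaper. By Eqs.~(\ref{shift}) and (\ref{kick}), replacing $\tv$ by $J\tv$ multiplies the number of pulses by $O(J)$, while it repeats the pattern $J^d$ times in each cell.

Our results are analytical statements about the mean-field model (\ref{gpe}). We have not optimized the constants, and the powers of the logarithms in the upper and lower bounds do not agree. The Rabi frequency that we require grows as a power of $M/\eps$, and an experiment would also have to contend with pulse errors and spontaneous emission. We have not addressed the stability of the states after the fields are turned off. For a small number of vortices, numerical optimization of the amplitudes may well give much shorter sequences.

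\end{document}
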